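\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\rp}{\mathbb{R}^{N}_{+}}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\Chn}{C^{\infty}_c(\mathbb{H}^N)}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title[Adams inequality on the hyperbolic space]
{An elementary proof of the Adams inequality on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Karmakar and Sandeep. If $N=2k$
and $P_k$ is the critical GJMS operator of $\hn$, then
$$\sup_{u\in\Chn,\ \int_{\hn}(P_ku)u\,dv_g\le 1}\ \int_{\hn}(e^{\beta u^2}-1)\,dv_g<\infty$$
exactly when $\beta\le(4\pi)^kk!$. The proof tests $u$ against two of its
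superlevel sets at once and applies the Cauchy--Schwarz inequality. It uses no
covering, no rearrangement, and no previously known inequality of Moser or Adams type.
\end{abstract}

\maketitle

\noindent MSC2020 Classification: \emph{46E35, 26D10}\\
Keywords: \emph{Adams inequality, hyperbolic space, logarithmic energy}

\section{Introduction}

This article concerns the sharp Adams inequality for the conformally invariant
energy of the hyperbolic space. Our purpose is to derive it, critical exponent
included, directly from the fundamental solution of the Euclidean polyharmonic
operator.

Let $\Omega\subset\rn$ be a bounded domain. In the borderline case $N=2k$ of the
Sobolev embedding, functions in $H^k_0(\Omega)$ may be unbounded, but they are
exponentially integrable. First order results of this kind go back to
Poho\v{z}aev (\cite{Poh}) and Trudinger (\cite{Tru}). The best exponent was found
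by Moser (\cite{Mos}) for first derivatives and by Adams (\cite{A}) for higher
derivatives. For $N=2k$, Adams' theorem says that
\begin{equation}\label{adams}
\sup_{u\in C^\infty_c(\Omega),\ \int_\Omega|\nabla^ku|^2\,dx\le1}\
\int_\Omega e^{\beta u^2}\,dx<\infty
\end{equation}
if and only if $\beta$ does not exceed
\begin{equation}\label{beta0}
\beta_0=\beta_0(k,N)=\frac{N(2\pi)^N}{\omega_{N-1}}=(4\pi)^k\,k!\,.
\end{equation}
Here $\omega_{N-1}=2\pi^k/(k-1)!$ is the area of the unit sphere, and $\nabla^k$
means $\Delta^{k/2}$ for even $k$ and $\nabla\Delta^{(k-1)/2}$ for odd $k$. Adams'
proof combines O'Neil's rearrangement inequality for convolutions (\cite{ON}) with
a one dimensional estimate known as the Adams--Garsia lemma. Fontana (\cite{Fon})
carried the result over to compact manifolds.

On the hyperbolic space one must also deal with infinite volume. The case $N=2$ was
settled by Mancini--Sandeep (\cite{MS}) and, in a different way, by
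Adimurthi--Tintarev (\cite{AT}). In higher even dimensions, the equation of
prescribed $Q$-curvature singles out the energy
$$\|u\|_{k,g}^2:=\int_{\hn}(P_ku)u\,dv_g ,$$
where $P_k$ is the critical GJMS operator (see Section 3). For this energy,
Karmakar--Sandeep (\cite{KS}) obtained the theorem which we reprove here.

\begin{thm}\label{main}
Let $k\ge1$ be an integer, $N=2k$, and let $\beta_0$ be given by \eqref{beta0}. Then
\begin{equation}\label{goal}
\sup_{u\in\Chn,\ \|u\|_{k,g}\le1}\ \int_{\hn}\big(e^{\beta u^2}-1\big)\,dv_g<\infty
\end{equation}
if and only if $\beta\le\beta_0$.
\end{thm}

The proof in \cite{KS} takes \eqref{adams} as known and transfers it to $\hn$ by a
covering argument. This requires a comparison of Sobolev norms, a Hardy--Rellich
inequality, interior elliptic estimates and an extension operator. Stronger
inequalities, with a Hardy term subtracted from the energy, were later proved by
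Lu--Yang (\cite{LY}) and Li--Lu--Yang (\cite{LLY}). They use Fourier analysis and
kernel estimates on $\hn$, followed by Adams' method. For constraints involving the
hyperbolic higher order gradient in place of $P_k$, see Fontana--Morpurgo
(\cite{FM}) and Ng\^o--Nguyen (\cite{NN}).

Our proof runs as follows. Let $\|u\|_{k,g}\le 1$, and write the volume of
$\{\beta_0u^2>t\}$ as $Ae^{-t-F(t)}$, with a suitable constant $A=A(N)$. The problem
is to bound the integral of $e^{-F(t)}$ over large $t$. Adding the averages of $|u|$
over two such sets and applying the Cauchy--Schwarz inequality, we get
$$2\big(\sqrt{st}-s\big)\le 3F(s)+F(t).$$
Thus $F$ cannot be small at two distant levels, and this is enough to bound the
integral. In particular \eqref{adams} is not an ingredient of the proof. It is a
consequence, obtained by translating $\overline\Omega$ into the half space model of
$\hn$.

Several steps have well known sources. The reflected logarithmic kernel and the
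Cauchy--Schwarz inequality for energies belong to classical potential theory
(\cite{Lan}). Treating the low levels separately by an $L^2$ bound is a standard
device, see Lam--Lu (\cite{LL}). The last step, which bounds $\int e^{-F}$ by showing
that $\{F\le\lambda\}$ has length $O(\lambda)$, follows the scheme of the
Adams--Garsia lemma (\cite[Lemma 1]{A}). For related one dimensional arguments, see
Marshall (\cite{Mar}) and the recent dual approach of Li--Sun (\cite{LS}), where two
points of near equality are also compared, after symmetrization. The step we have not
found in the literature is Lemma \ref{two}, which compares two superlevel sets of $u$
itself.

\section{Notations and Preliminaries}

\subsection{Notations}
Throughout, $N=2k$ and all functions are real valued. We denote by $B_r$ the open
Euclidean ball of radius $r$ about the origin. We use the half space model
$$\hn=\rp=\{x\in\rn: x_N>0\},\qquad g=x_N^{-2}g_e,\qquad dv_g=x_N^{-N}dx,$$
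where $g_e$ is the Euclidean metric. The hyperbolic volume of a set $E$ is $\mu(E)$,
and $\bar x=(x_1,\dots,x_{N-1},-x_N)$ is the reflection of $x$.

\subsection{The logarithmic kernel}
Put $\Phi(x)=N\log\frac1{|x|}$. The classical formula for the fundamental solution of
$(-\Delta)^k$ in $\mathbb R^{2k}$ reads
\begin{equation}\label{fund}
(-\Delta)^k\Phi=\beta_0\,\delta_0 .
\end{equation}
For $k=1$ this is $-\Delta\log\frac1{|x|}=2\pi\delta_0$. For $k\ge2$ it follows from
\begin{gather*}
-\Delta\log\tfrac1{|x|}=2(k-1)|x|^{-2},\qquad
-\Delta|x|^{2-N}=2(k-1)\omega_{N-1}\delta_0,\\
-\Delta|x|^{-2j}=4j(k-1-j)|x|^{-2j-2}\qquad(1\le j\le k-2),
\end{gather*}
since $N4^{k-1}((k-1)!)^2\omega_{N-1}=\beta_0$.

Define
$$K(x,y)=\Phi(x-y)-\Phi(x-\bar y)=N\log\frac{|x-\bar y|}{|x-y|}.$$
As $|x-\bar y|^2=|x-y|^2+4x_Ny_N$, this kernel is symmetric, positive and locally
integrable on $\hn\times\hn$. For bounded measurable functions $f_1,f_2$ with compact
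support in $\hn$, we set
$$I(f_1,f_2)=\int_{\hn}\int_{\hn}K(x,y)f_1(y)f_2(x)\,dv_g(y)\,dv_g(x).$$

\section{GJMS operator and two estimates for the norm}

On a Riemannian manifold of dimension $N=2k$, the critical operator of Graham, Jenne,
Mason and Sparling (\cite{GJMS}) is a differential operator of order $N$ with the
following properties. It is preserved by isometries, it equals $(-\Delta)^k$ for the
Euclidean metric, and it gets multiplied by $e^{-N\phi}$ when the metric is multiplied
by $e^{2\phi}$. So Theorem \ref{main} does not depend on the model of $\hn$, and in
our model $P_k=x_N^N(-\Delta)^k$. Hence, for $u\in\Chn$,
\begin{equation}\label{norm}
\|u\|_{k,g}^2=\int_{\rp}u\,(-\Delta)^ku\,dx=\int_{\rp}|\nabla^ku|^2\,dx .
\end{equation}
This identity is all we need to know about $P_k$. Our first estimate is the usual
iterated Hardy inequality.

\begin{lem}\label{hardy}
Every $u\in\Chn$ satisfies $\int_{\hn}u^2\,dv_g\le4^k\|u\|_{k,g}^2$.
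\end{lem}

\begin{proof}
For $w\in C_c^\infty(\rp)$ and $j\ge1$, integration by parts gives
$$(2j-1)\int_{\rp}w^2x_N^{-2j}\,dx=2\int_{\rp}w\,(\partial_Nw)\,x_N^{1-2j}\,dx .$$
By the Cauchy--Schwarz inequality,
$\int w^2x_N^{-2j}\,dx\le4\int(\partial_Nw)^2x_N^{2-2j}\,dx$. Taking
$w=\partial_N^{k-j}u$ for $j=k,\dots,1$, we obtain
$\int u^2\,dv_g\le4^k\int(\partial_N^ku)^2\,dx$. Since $\xi_N^{2k}\le|\xi|^{2k}$,
Plancherel's theorem bounds the last integral by $\int|\nabla^ku|^2\,dx$.
\end{proof}

The second estimate carries the sharp constant.

\begin{lem}\label{dual}
Let $u\in\Chn$, and let $f$ be bounded and measurable with compact support in $\hn$.
Then
$$\beta_0\Big(\int_{\hn}uf\,dv_g\Big)^2\le\|u\|_{k,g}^2\;I(f,f).$$
\end{lem}

\begin{proof}
By mollification and dominated convergence we may assume $f\in\Chn$. Extend
$h=x_N^{-N}f$ by zero to $\rn$, and put
$$w(x)=\int_{\rp}K(x,y)h(y)\,dy=(\Phi*h)(x)-(\Phi*h)(\bar x),\qquad x\in\rn .$$
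Then $w$ is smooth and odd in $x_N$, and
$(-\Delta)^kw(x)=\beta_0\big(h(x)-h(\bar x)\big)$ by \eqref{fund}. The mean value
theorem, applied to $D^\alpha\Phi(x-y)-D^\alpha\Phi(x-\bar y)$, gives
$D^\alpha w=O(|x|^{-1-|\alpha|})$ at infinity for every multi-index $\alpha$. So when
$\int_{B_R}w(-\Delta)^kw\,dx$ is integrated by parts $k$ times, the boundary
integrals are $O(R^{-2})$. Letting $R\to\infty$ and noting that both integrands below
are even in $x_N$, we find
$$\int_{\rp}|\nabla^kw|^2\,dx=\int_{\rp}w\,(-\Delta)^kw\,dx=\beta_0I(f,f).$$
Since $u$ has compact support in $\rp$, we also have
$$\beta_0\int_{\hn}uf\,dv_g=\int_{\rp}u\,(-\Delta)^kw\,dx
=\int_{\rp}\nabla^ku\cdot\nabla^kw\,dx .$$
Now apply the Cauchy--Schwarz inequality and \eqref{norm}.
\end{proof}

\section{Proof of Adams Inequality}

We first bound the average of $K$ over a set in terms of the volume of the set.
Together with Lemma \ref{dual}, this gives the inequality between two levels from
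which the theorem follows.

\subsection{A basic lemma}

\begin{lem}\label{kernel}
There is a constant $A>0$, depending only on $N$, such that
$$\frac1{\mu(E)}\int_EK(x,y)\,dv_g(y)\le\log\frac A{\mu(E)}$$
for every $x\in\hn$ and every measurable $E\subset\hn$ with $0<\mu(E)\le1$.
\end{lem}

\begin{proof}
Let $r=\frac12\mu(E)^{1/N}\le\frac12$, and write $y=x+rx_Nz$. From
$|x-\bar y|=|\bar x-y|\le|x-y|+2x_N$ we get
$$K(x,y)\le N\log\Big(1+\frac2{r|z|}\Big)\le N\log\frac3r+\Phi(z)\mathbf 1_{B_1}(z).$$
For $z\in B_1$ we have $y_N\ge x_N/2$, so that
$dv_g(y)\le(2r)^Ndz=\mu(E)\,dz$. Therefore
$$\frac1{\mu(E)}\int_EK(x,y)\,dv_g(y)\le\log\frac{6^N}{\mu(E)}+\int_{B_1}\Phi\,dz ,$$
and we may take $A=6^N\exp\big(\int_{B_1}\Phi\,dz\big)$.
\end{proof}

\subsection{An inequality between two levels}
Fix $u\in\Chn$ with $\|u\|_{k,g}\le1$. For $t>0$ put
$$E_t=\{x\in\hn:\beta_0u(x)^2>t\},\qquad m(t)=\mu(E_t).$$
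By Lemma \ref{hardy},
\begin{equation}\label{low}
\int_0^\infty m(t)\,dt=\beta_0\int_{\hn}u^2\,dv_g\le T:=4^k\beta_0 .
\end{equation}
As $m$ is nonincreasing, it follows that $m(t)\le1$ for $t\ge T$. On the (possibly
empty) interval $J=\{t\ge T:m(t)>0\}$, define $F$ by
$$m(t)=Ae^{-t-F(t)} .$$

\begin{lem}\label{two}
For all $s,t\in J$,
\begin{equation}\label{key}
2\big(\sqrt{st}-s\big)\le3F(s)+F(t).
\end{equation}
\end{lem}

\begin{proof}
For $t\in J$ let $f_t=(\sgn u)\mathbf 1_{E_t}/m(t)$. This function is bounded, has
compact support in $\hn$, and satisfies
$$\int_{\hn}|f_t|\,dv_g=1,\qquad \sqrt{\beta_0}\int_{\hn}uf_t\,dv_g\ge\sqrt t .$$
Since $K\ge0$, Lemma \ref{kernel} gives, for all $s,t\in J$,
$$I(f_s,f_t)\le\sup_{x\in\hn}\frac1{m(s)}\int_{E_s}K(x,y)\,dv_g(y)
\le\log\frac A{m(s)}=s+F(s).$$
Lemma \ref{dual} with $f=f_s+f_t$ now yields
\begin{align*}
\big(\sqrt s+\sqrt t\,\big)^2&\le I(f_s,f_s)+2I(f_s,f_t)+I(f_t,f_t)\\
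&\le3\big(s+F(s)\big)+t+F(t),
\end{align*}
which is \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We keep the notation of the previous subsection. Taking $s=t$ in \eqref{key} shows
that $F\ge0$. For $\lambda>0$ let $J_\lambda=\{t\in J:F(t)\le\lambda\}$. If
$s,t\in J_\lambda$ and $\lambda\le s\le t$, then \eqref{key} gives
$\sqrt{st}\le s+2\lambda$, and so
$$t\le s+4\lambda+\frac{4\lambda^2}s\le s+8\lambda .$$
Thus $J_\lambda\cap[\lambda,\infty)$ has diameter at most $8\lambda$, and the Lebesgue
measure of $J_\lambda$ satisfies $|J_\lambda|\le9\lambda$. Consequently
$$\int_Je^{-F(t)}\,dt=\int_0^\infty e^{-\lambda}|J_\lambda|\,d\lambda\le9 .$$
Combining this with \eqref{low}, we arrive at
\begin{align*}
\int_{\hn}\big(e^{\beta_0u^2}-1\big)\,dv_g&=\int_0^\infty e^tm(t)\,dt\\
&\le e^T\int_0^Tm(t)\,dt+A\int_Je^{-F(t)}\,dt\le Te^T+9A .
\end{align*}
The right side depends only on $N$. This proves \eqref{goal} for $\beta=\beta_0$, and
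hence for all $\beta\le\beta_0$.

\medskip
Now let $\beta>\beta_0$. As usual, we disprove \eqref{goal} with a regularized
logarithm. Choose $\eta,\chi\in C_c^\infty(B_1)$ with $\eta\ge0$, $\int\eta\,dx=1$ and
$\chi=1$ on $B_{1/2}$. For $0<\varepsilon<\frac14$ put
$$\eta_\varepsilon(x)=\varepsilon^{-N}\eta(x/\varepsilon),\qquad
v_\varepsilon=\chi\cdot(\Phi*\eta_\varepsilon),\qquad L=N\log\frac1\varepsilon .$$
Uniformly in $\varepsilon$, we have:
\begin{itemize}
\item[(i)] $v_\varepsilon(x)=L+(\Phi*\eta)(x/\varepsilon)=L+O(1)$ on $B_\varepsilon$;
\item[(ii)] $(-\Delta)^kv_\varepsilon=\beta_0\eta_\varepsilon$ on $B_{1/2}$, by
\eqref{fund};
\item[(iii)] $v_\varepsilon$ and $(-\Delta)^kv_\varepsilon$ are $O(1)$ on
$B_1\setminus B_{1/2}$, because $\Phi$ is smooth away from the origin.
\end{itemize}
It follows that $\int v_\varepsilon(-\Delta)^kv_\varepsilon\,dx=\beta_0L+O(1)$. Let
$a=(0,\dots,0,1)$, and let $u_\varepsilon\in\Chn$ be the translate
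$v_\varepsilon(\cdot-a)$ divided by its norm \eqref{norm}. Then
$\|u_\varepsilon\|_{k,g}=1$ and, as $\varepsilon\to0$,
$$u_\varepsilon^2=\frac{(L+O(1))^2}{\beta_0L+O(1)}=\frac L{\beta_0}+O(1)
\qquad\text{on }a+B_\varepsilon .$$
Since $\mu(a+B_\varepsilon)\ge c\,\varepsilon^N=c\,e^{-L}$ with $c=c(N)>0$, we conclude
that
$$\int_{\hn}\big(e^{\beta u_\varepsilon^2}-1\big)\,dv_g
\ge c\,e^{-L}\big(e^{\beta L/\beta_0+O(1)}-1\big)\longrightarrow\infty
\qquad\text{as }\varepsilon\to0 .$$
Hence \eqref{goal} fails for every $\beta>\beta_0$. \qed

\end{document}
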